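\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand\FF{\mathbf{F}}
\newcommand\MM{\mathbb{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cT{\mathcal{T}}
\newcommand\cV{\mathcal{V}}
\newcommand\sO{\mathscr{O}}
\newcommand\sT{\mathscr{T}}
\newcommand\Set{\operatorname{Set}}
\newcommand\sSet{\operatorname{sSet}}
\newcommand\Top{\operatorname{Top}}
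\newcommand\Sing{\operatorname{Sing}}
\newcommand\soperc[1]{\operatorname{sOp}^{\operatorname{col}}_{#1}}
\newcommand\und[1]{\underline{#1}}

\title{A path object for simplicial parametrized operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{quote}
\begin{center}
\textbf{Abstract}
\end{center}
We give a short proof of Marc's theorem that simplicial coloured $\MM$-operads, and in particular the simplicial parametrized operads of Nardin and Shah, form a model category. The proof rests on an explicit path object in which homotopies are composed by substitution. It applies to every $\FF$-multicategory $\MM$, and it takes no model structure on categories or operads as input.
\end{quote}
\tableofcontents

\section{Introduction}

Bergner \cite{Ber} showed that simplicial categories form a model category whose weak equivalences are the functors that are fully faithful and essentially surjective up to homotopy. Her theorem was extended to simplicial coloured operads by Cisinski and Moerdijk \cite{CM} and by Robertson \cite{Rob}; see also Stanculescu \cite{Sta}.

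Equivariant homotopy theory calls for operads whose colours form a presheaf and whose arities are more elaborate than finite sets, such as the parametrized operads of Nardin and Shah \cite{NS}. Marc \cite{Mar} organizes the arities into an \emph{$\FF$-multicategory} $\MM$. His main theorem provides a model structure on simplicial coloured $\MM$-operads when $\MM$ satisfies a condition called \emph{target right fibrancy}.

The difficult point in such a theorem is that the morphisms built from the generating trivial cofibrations must be weak equivalences. To establish this, Marc constructs a composition product, a free operad monad, change of colour adjunctions, and a model structure for each fixed presheaf of colours. He then studies the effect of freely attaching one of Bergner's intervals to an operad. This step uses the cofibrancy of the endomorphism monoids of an interval \cite[Lemma 1.28]{CM} and an explicit description of a pushout of operads, and it is followed by an analysis of sequential colimits \cite[Propositions 4.25--4.27]{Mar}.

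\subsection{Main results}

We replace all of these steps with a single construction. Target right fibrancy plays no part in it, so we obtain \cite[Theorem 4.28]{Mar} without that hypothesis.

\begin{thmintro}[Theorem \ref{main}]
Let $\MM$ be any $\FF$-multicategory. Simplicial coloured $\MM$-operads form a cofibrantly generated model category, with the fully faithful and essentially surjective morphisms as weak equivalences and the isofibrations as fibrations (Definition \ref{classes}).
\end{thmintro}

The construction is a path object for a topological operad. Its colours are the equivalences of the given operad. An operation from $(f_1,\ldots,f_n)$ to $f_0$ should consist of two operations $u$, $v$ and a path from $f_0\circ u$ to $v\circ(f_1,\ldots,f_n)$, and the problem is to compose such paths in a strictly associative way. We let the path run in an iterated mapping cylinder, a point of which is an operation with a coordinate $x_i\in[0,1]$ attached to each input. To compose such a point with $n$ paths, we plug into the $i$-th input the value of the $i$-th path at time $x_i$. This rule is associative because it is a substitution. It is compatible with all the morphisms of $\MM$ because coordinates can be permuted, repeated and forgotten. Quillen's path object argument then settles the difficult point, and no pushout of operads has to be computed.

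\subsection{Structure of the paper}

Section \ref{sec2} spells out the definitions and the elementary properties of weak equivalences. Section \ref{sec3} contains the path object. In Section \ref{sec4}, we describe the generating sets and deduce the theorem.

\subsection{Related work}

The proofs in \cite{CM,Rob,Sta,Mar}, like the enriched and equivariant versions of Caviglia \cite{Cav} and of Bonventre and Pereira \cite{BP}, build on the homotopy theory of enriched categories developed in \cite{Ber,BM13}. We use no result of these papers, and Bergner's theorem is recovered as a special case. From \cite{Mar} we take the definitions. The routine arguments in Subsection \ref{subwe} and Proposition \ref{Iinj} are the usual ones, as in \cite{Ber,CM,Mar}.

The path object argument is due to Quillen \cite[Section II.4]{Qui}; see also \cite[Section 2.6]{BM03}. It is applied to operads with fixed colours in \cite{BM03} and \cite[Theorem 4.1]{Mar}. The closest precedent for Section \ref{sec3} is Amrani's path object for topological categories \cite[Section 2]{Amr}, which is modelled on the one for dg categories (see \cite{Tab}) and which he uses to transfer Bergner's model structure to topological categories. We follow these authors in taking equivalences as objects and homotopy pullbacks as mapping spaces. Amrani composes by concatenating Moore paths, and he observes that this is incompatible with operations in several variables such as a monoidal product. The composition by substitution is the contribution of the present paper, and we do not know of an earlier occurrence. Its coordinates are reminiscent of the edge lengths of Boardman and Vogt \cite{BV}.

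Our generating trivial cofibrations describe an equivalence by separate left and right inverses. We borrow this idea from homotopy type theory \cite[Section 4.3]{UF}, where it is attributed to Joyal.

\subsection{Notations and conventions}\label{conv}

We use the Kan--Quillen model structure on $\sSet$ and its basic properties. We write $\Top$ for the category of $k$-spaces, with no separation axiom. It is cartesian closed, so finite products of quotient maps are quotient maps. The adjoint functors $|-|$ and $\Sing$ preserve finite products, the unit $K\to\Sing|K|$ is a weak equivalence, and $\Sing$ takes Serre fibrations to Kan fibrations and preserves weak equivalences \cite[Section 2.4 and Chapter 3]{Hov}.

For a set $S$ of morphisms, an \emph{$S$-injective} is a morphism with the right lifting property with respect to $S$. Besides classical homotopy theory, we need two general facts.
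\begin{enumerate}
\item[(F1)] The set-valued models of a small finite limit sketch form a locally finitely presentable category, which is in particular bicomplete. A functor from this category to $\Set$ that preserves limits and filtered colimits has a left adjoint, and is therefore representable \cite[Corollary 1.52 and Theorem 1.66]{AR}.
\item[(F2)] In a locally presentable category, let $I$ and $J$ be sets of morphisms, and let $W$ be a class of morphisms that contains the identities, satisfies two-out-of-three and is closed under retracts. Suppose that the $I$-injectives are exactly the $J$-injectives that lie in $W$, and that $W$ contains every morphism with the left lifting property with respect to the $J$-injectives. Then $I$ and $J$ generate a model structure whose weak equivalences are $W$ and whose fibrations are the $J$-injectives \cite[Theorem 2.1.19]{Hov}.
\end{enumerate}

\section{\texorpdfstring{$\MM$}{M}-operads}\label{sec2}

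\subsection{Coloured \texorpdfstring{$\MM$}{M}-operads}

We begin by writing the definitions of \cite[Section 2]{Mar} in terms of elements.

For a category $\mathcal C$, the objects of $\FF\mathcal C$ are the finite sequences of objects of $\mathcal C$. A morphism $(X'_1,\ldots,X'_m)\to(X_1,\ldots,X_n)$ is a function $\alpha\colon\{1,\ldots,m\}\to\{1,\ldots,n\}$ together with morphisms $X'_j\to X_{\alpha(j)}$. Concatenation makes $\FF$ a monad.

\begin{definition}
An \emph{$\FF$-multicategory} $\MM$ consists of small categories $\MM_0$ and $\MM_1$ and functors
\[
s\colon\MM_1\to\FF\MM_0,\qquad t\colon\MM_1\to\MM_0,\qquad 1\colon\MM_0\to\MM_1,\qquad \odot\colon\MM_1\times_{\FF\MM_0}\FF\MM_1\to\MM_1
\]
satisfying the axioms of a non-symmetric multicategory, on objects as well as on morphisms. Thus $1_X$ has source $(X)$ and target $X$, the composite $\mu\odot(\mu_i)_i$ has the target of $\mu$ and the concatenated sources of the $\mu_i$, and $\odot$ is strictly associative and unital.
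\end{definition}

We fix such an $\MM$ for the rest of the paper. We write $\mu\colon(X_1,\ldots,X_n)\to X_0$ to display the source and target of an object of $\MM_1$. For a morphism $\phi\colon\mu'\to\mu$ of $\MM_1$, we write $s(\phi)=(\alpha,(\phi_j)_{j\geq1})$ and $t(\phi)=\phi_0$, and we put $\alpha(0)=0$. A morphism $(\mu',(\mu'_j)_j)\to(\mu,(\mu_i)_i)$ in the domain of $\odot$ consists of such a $\phi$ and of morphisms $\psi_j\colon\mu'_j\to\mu_{\alpha(j)}$ with $t(\psi_j)=\phi_j$. Its image is denoted by $\phi\odot\psi$. On the inputs coming from $\mu'_j$, the source of $\phi\odot\psi$ is given by $s(\psi_j)$.

\begin{definition}\label{defop}
Let $\cV$ be $\sSet$ or $\Top$. A \emph{coloured $\MM$-operad} $\cO$ in $\cV$ consists of:
\begin{enumerate}
\item a presheaf of sets $A$ on $\MM_0$, whose elements are the \emph{colours};
\item an object $\cO(\mu;a)$ of $\cV$ for every $\mu\colon(X_1,\ldots,X_n)\to X_0$ and every \emph{profile} $a=(a_1,\ldots,a_n;a_0)$ with $a_i\in A(X_i)$;
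\item \emph{restrictions} $\phi^*\colon\cO(\mu;a)\to\cO(\mu';\phi^*a)$, functorial in $\phi\colon\mu'\to\mu$, where $(\phi^*a)_j=\phi_j^*a_{\alpha(j)}$;
\item identities $1_a\in\cO(1_X;a;a)$ for $a\in A(X)$, and compositions
\[
\cO(\mu;a_1,\ldots,a_n;a_0)\times\prod_{i=1}^n\cO(\mu_i;\und b_i;a_i)\longrightarrow\cO(\mu\odot(\mu_i)_i;\und b_1,\ldots,\und b_n;a_0),
\]
written $w\circ(w_i)_i$, where each $\und b_i$ is a list of input colours for $\mu_i$.
\end{enumerate}
Composition is required to be associative and unital, and the data in (4) are required to be natural. This means that $(1_\xi)^*1_a=1_{\xi^*a}$ for every morphism $\xi$ of $\MM_0$, and that
\begin{equation}\label{nat}
(\phi\odot\psi)^*\big(w\circ(w_i)_i\big)=\phi^*w\circ(\psi_j^*w_{\alpha(j)})_j.
\end{equation}
A \emph{morphism} $F\colon\cO\to\cP$ is a map of presheaves of colours together with maps $\cO(\mu;a)\to\cP(\mu;Fa)$, called its \emph{components}, that preserve restrictions, identities and compositions.
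\end{definition}

We speak simply of \emph{simplicial operads} and \emph{topological operads}, and the category of the former is $\soperc{\MM}$. Since $|-|$ and $\Sing$ preserve finite products, they can be applied to operads, leaving the colours unchanged.

Each $X$ in $\MM_0$ determines a $\cV$-category $\cO_X$ with set of objects $A(X)$ and with $\cO_X(a,b)=\cO(1_X;a;b)$; this is $(i_X)^*\cO$ in the notation of \cite{Mar}. Each $\xi\colon X'\to X$ determines a $\cV$-functor $\xi^*=(1_\xi)^*\colon\cO_X\to\cO_{X'}$. If $w$ is an operation over $\mu$ and the $f_i$ are morphisms of $\cO_{X_i}$ composable with it, then $f_0\circ w\circ(f_i)_i$ again lies over $\mu$. By \eqref{nat} and the unit laws of $\MM$, we have
\begin{equation}\label{natun}
\phi^*\big(f_0\circ w\circ(f_i)_i\big)=\phi_0^*f_0\circ\phi^*w\circ(\phi_j^*f_{\alpha(j)})_j.
\end{equation}
We abbreviate $w\circ(1,\ldots,f_i,\ldots,1)$ to $w\circ_if_i$.

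\subsection{Weak equivalences and isofibrations}\label{subwe}

An \emph{equivalence} in $\cO_X$ is a vertex, or a point, of some $\cO_X(a,b)$ that becomes invertible in the category $\pi_0\cO_X$. An ordinary functor $G$ is an \emph{isofibration} if every isomorphism with source $Ga$ is the image of an isomorphism with source $a$.

\begin{definition}[{\cite[Definition 4.11]{Mar}}]\label{classes}
A morphism $F\colon\cO\to\cP$ in $\soperc{\MM}$ is called:
\begin{enumerate}
\item \emph{fully faithful} if all its components are weak equivalences;
\item \emph{essentially surjective} if every functor $\pi_0F_X\colon\pi_0\cO_X\to\pi_0\cP_X$ is essentially surjective;
\item a \emph{weak equivalence} if both (1) and (2) hold;
\item a \emph{local fibration} if all its components are Kan fibrations;
\item an \emph{isofibration} if (4) holds and every $\pi_0F_X$ is an isofibration.
\end{enumerate}
\end{definition}

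\begin{proposition}\label{whisker}
In a simplicial or topological operad $\cO$, let $f_0\colon a_0\to b_0$ and $f_i\colon b_i\to a_i$, for $1\leq i\leq n$, be equivalences. Then $w\mapsto f_0\circ w\circ(f_i)_i$ is a weak equivalence $\cO(\mu;a)\to\cO(\mu;b)$.
\begin{proof}
After realization, we may assume that $\cO$ is topological. Choose homotopy inverses $g_i$ of the $f_i$. Paths from the composites $f_ig_i$ and $g_if_i$ to the identities show that $w\mapsto g_0\circ w\circ(g_i)_i$ is a homotopy inverse of the given map.
\end{proof}
\end{proposition}

\begin{proposition}\label{twothree}
The weak equivalences of $\soperc{\MM}$ are closed under retracts and satisfy two-out-of-three.
\begin{proof}
A morphism $F$ is a weak equivalence exactly when its components are weak equivalences and every $\pi_0F_X$ is an equivalence of categories. Both properties therefore follow from their counterparts for simplicial sets and for categories, except in one case. Namely, given $F\colon\cO\to\cP$ and $G\colon\cP\to\cQ$ such that $F$ and $GF$ are weak equivalences, we only learn that the components of $G$ at the profiles $Fa$ are weak equivalences.

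Let $b$ be any profile of $\cP$ over $\mu$. As $F$ is essentially surjective, there are equivalences $f_0\colon b_0\to Fa_0$ and $f_i\colon Fa_i\to b_i$ for $i\geq1$. Composing with the $f_i$ and with the $Gf_i$ gives a commutative square
\[
\begin{tikzcd}
\cP(\mu;b)\arrow[r]\arrow[d,"G"']&\cP(\mu;Fa)\arrow[d,"G"]\\
\cQ(\mu;Gb)\arrow[r]&\cQ(\mu;GFa).
\end{tikzcd}
\]
The horizontal maps are weak equivalences by Proposition \ref{whisker}. The right map is a weak equivalence, and hence so is the left one.
\end{proof}
\end{proposition}

\section{Path objects for topological \texorpdfstring{$\MM$}{M}-operads}\label{sec3}

In this section, we fix a topological operad $\cT$ with colours $A$, and we factor its diagonal through a topological operad $\Pi\cT$. Let $E(X)$ be the set of all equivalences $f\colon f^0\to f^1$ in $\cT_X$. The functors $\xi^*$ make $E$ a presheaf on $\MM_0$, which will be the presheaf of colours of $\Pi\cT$.

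\subsection{Iterated mapping cylinders}

\begin{definition}
Let $\mu\colon(X_1,\ldots,X_n)\to X_0$, let $\und f=(f_1,\ldots,f_n)$ with $f_i\in E(X_i)$, and let $c\in A(X_0)$. We define the quotient space
\[
Z(\mu;\und f;c)=\Big(\coprod_{e\in\{0,1\}^n}\cT(\mu;f_1^{e_1},\ldots,f_n^{e_n};c)\times\prod_{i=1}^n[0,e_i]\Big)\Big/\sim
\]
as follows. Writing $[w,x]_e$ for the class of a point of the summand $e$, we impose the relations
\begin{equation}\label{rel}
[w,x]_e=[w\circ_if_i,x]_{e'}\qquad\text{whenever $e_i=1$ and $x_i=0$,}
\end{equation}
where $e'$ is obtained from $e$ by changing $e_i$ to $0$. The constant tuple with value $\tau$ is denoted by $\und\tau$.
\end{definition}

For $n=1$, this is the mapping cylinder of precomposition with $f_1$. For $n=0$, it is the space of nullary operations over $\mu$ with output $c$.

\begin{proposition}\label{cyl}
The map $\cT(\mu;f_1^0,\ldots,f_n^0;c)\to Z(\mu;\und f;c)$ sending $w$ to $[w,\und0]_{\und0}$ is a homotopy equivalence. A homotopy inverse $\rho$ sends $[w,x]_e$ to the composite of $w$ with $f_i$ at every input $i$ such that $e_i=1$.
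\begin{proof}
The map $\rho$ respects \eqref{rel} and is a retraction. The other composite is $[w,x]_e\mapsto[w,\und0]_e$, which is homotopic to the identity through the maps $[w,x]_e\mapsto[w,\tau x]_e$.
\end{proof}
\end{proposition}

\begin{construction}
For $w\in\cT(\mu;c_1,\ldots,c_n;c)$ and $z_i=[w_i,x^i]_{e^i}\in Z(\mu_i;\und g_i;c_i)$, we put
\[
w\cdot(z_i)_i=\big[w\circ(w_i)_i,(x^1,\ldots,x^n)\big]_{(e^1,\ldots,e^n)}\in Z(\mu\odot(\mu_i)_i;\und g_1,\ldots,\und g_n;c).
\]
This respects \eqref{rel} by associativity in $\cT$. It is continuous in all variables together, since products of quotient maps are quotient maps. For $\phi\colon\mu'\to\mu$, we define a restriction
\[
\phi^*\colon Z(\mu;\und f;c)\to Z(\mu';(\phi_j^*f_{\alpha(j)})_j;\phi_0^*c),\qquad
\phi^*[w,x]_e=\big[\phi^*w,(x_{\alpha(j)})_j\big]_{(e_{\alpha(j)})_j}.
\]
By \eqref{natun}, the images of the two sides of \eqref{rel} are identified by applying \eqref{rel} once at each $j\in\alpha^{-1}(i)$. Hence $\phi^*$ is well defined, and it is functorial in $\phi$. The operad axioms of $\cT$ give
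\begin{gather}
1\cdot z=z,\qquad w\cdot\big(w_i\cdot(z_{ik})_k\big)_i=\big(w\circ(w_i)_i\big)\cdot(z_{ik})_{i,k},\label{act}\\
(\phi\odot\psi)^*\big(w\cdot(z_i)_i\big)=\phi^*w\cdot(\psi_j^*z_{\alpha(j)})_j,\label{actnat}
\end{gather}
because in each equation the two sides carry the same list of coordinates.
\end{construction}

\subsection{The path operad}

\begin{construction}\label{path}
For an $E$-coloured profile $(\und f;f_0)$ over $\mu$, let $\Pi\cT(\mu;\und f;f_0)$ be the space of triples
\[
p=(u,v,\gamma)\in\cT(\mu;f_1^0,\ldots,f_n^0;f_0^0)\times\cT(\mu;f_1^1,\ldots,f_n^1;f_0^1)\times Z(\mu;\und f;f_0^1)^{[0,1]}
\]
such that
\[
\gamma(0)=[f_0\circ u,\und0]_{\und0}\qquad\text{and}\qquad\gamma(1)=[v,\und1]_{\und1}.
\]
To treat $u$ and $\gamma$ uniformly, we define $p^\epsilon\colon[0,\epsilon]\to Z(\mu;\und f;f_0^\epsilon)$ for $\epsilon\in\{0,1\}$ by $p^0(0)=[u,\und0]_{\und0}$ and $p^1=\gamma$. The condition on $\gamma(0)$ then reads $p^1(0)=f_0\cdot p^0(0)$.

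Given $p_i=(u_i,v_i,\gamma_i)\in\Pi\cT(\mu_i;\und g_i;f_i)$ for $1\leq i\leq n$, we define their \emph{substitution} into a point of $Z(\mu;\und f;c)$ by
\begin{equation}\label{subst}
[w,x]_e*(p_i)_i=w\cdot\big(p_i^{e_i}(x_i)\big)_i\in Z(\mu\odot(\mu_i)_i;\und g_1,\ldots,\und g_n;c).
\end{equation}
This respects \eqref{rel}, by \eqref{act} and the equality $p_i^1(0)=f_i\cdot p_i^0(0)$. It is continuous in $(w,x,(p_i)_i)$ on each summand, and so it is continuous in all variables together on the quotient. Compositions, identities and restrictions in $\Pi\cT$ are now defined by
\begin{align*}
p\circ(p_i)_i&=\big(u\circ(u_i)_i,\ v\circ(v_i)_i,\ \tau\mapsto\gamma(\tau)*(p_i)_i\big),\\
1_f&=\big(1_{f^0},\ 1_{f^1},\ \tau\mapsto[1_{f^1},\tau]_1\big),\\
\phi^*p&=\big(\phi^*u,\ \phi^*v,\ \tau\mapsto\phi^*(\gamma(\tau))\big).
\end{align*}
These paths have the required endpoints. For the first one, \eqref{subst} gives
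\[
\gamma(0)*(p_i)_i=[f_0\circ u\circ(u_i)_i,\und0]_{\und0}\qquad\text{and}\qquad\gamma(1)*(p_i)_i=[v\circ(v_i)_i,\und1]_{\und1}.
\]
For the second and the third, use \eqref{rel} and \eqref{natun} respectively.
\end{construction}

\begin{proposition}\label{isoperad}
Construction \ref{path} defines a topological operad $\Pi\cT$. The diagonal of $\cT$ factors as
\[
\cT\overset{\delta}{\longrightarrow}\Pi\cT\xrightarrow{(d_0,d_1)}\cT\times\cT,
\]
where $d_\epsilon f=f^\epsilon$ on colours, $d_0(u,v,\gamma)=u$ and $d_1(u,v,\gamma)=v$.
\begin{proof}
Restrictions are functorial and preserve identities by definition. The remaining axioms hold in the entries $u$ and $v$, so we only have to check them on paths. Let $z=[w,x]_e$.

\emph{Unitality.} We have $z*(1_{f_i})_i=w\cdot([1,x_i]_{e_i})_i=z$ and $[1,\tau]_1*p=1\cdot\gamma(\tau)=\gamma(\tau)$.

\emph{Associativity.} Choosing representatives of the $z_i$ and using \eqref{act}, we get
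\[
\big(w\cdot(z_i)_i\big)*(q_{ik})_{i,k}=w\cdot\big(z_i*(q_{ik})_k\big)_i.
\]
Moreover, $(p_i\circ(q_{ik})_k)^\epsilon(\tau)=p_i^\epsilon(\tau)*(q_{ik})_k$ for both values of $\epsilon$. Therefore
\[
\big(z*(p_i)_i\big)*(q_{ik})_{i,k}=w\cdot\big(p_i^{e_i}(x_i)*(q_{ik})_k\big)_i=z*\big(p_i\circ(q_{ik})_k\big)_i.
\]

\emph{Naturality.} By \eqref{actnat}, we have
\[
(\phi\odot\psi)^*\big(z*(p_i)_i\big)=\phi^*w\cdot\Big(\psi_j^*\big(p_{\alpha(j)}^{e_{\alpha(j)}}(x_{\alpha(j)})\big)\Big)_j=\phi^*z*(\psi_j^*p_{\alpha(j)})_j.
\]

Taking $z=\gamma(\tau)$ in these identities shows that $\Pi\cT$ is an operad, and $d_0$ and $d_1$ are morphisms by construction. Finally, put $\delta a=1_a$ on colours and
\[
\delta w=\big(w,\ w,\ \tau\mapsto[w,\und\tau]_{\und1}\big)
\]
on operations. The path starts at $[w,\und0]_{\und0}$ by \eqref{rel}. This formula preserves identities and restrictions, and it preserves compositions because $[w,\und\tau]_{\und1}*(\delta w_i)_i=[w\circ(w_i)_i,\und\tau]_{\und1}$.
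\end{proof}
\end{proposition}

We keep the names $\delta$, $d_0$ and $d_1$ for the images of these morphisms under $\Sing$.

\begin{proposition}\label{pathfib}
The morphisms $d_0,d_1\colon\Sing\Pi\cT\to\Sing\cT$ are fully faithful, and $(d_0,d_1)\colon\Sing\Pi\cT\to\Sing\cT\times\Sing\cT$ is an isofibration.
\begin{proof}
Write $Z=Z(\mu;\und f;f_0^1)$. The space $\Pi\cT(\mu;\und f;f_0)$ is the standard homotopy pullback of
\[
\cT(\mu;f_1^0,\ldots,f_n^0;f_0^0)\longrightarrow Z\longleftarrow\cT(\mu;f_1^1,\ldots,f_n^1;f_0^1).
\]
The composites of these two maps with the homotopy equivalence $\rho$ of Proposition \ref{cyl} are $u\mapsto f_0\circ u$ and $v\mapsto v\circ(f_i)_i$. Both maps are thus weak equivalences by Proposition \ref{whisker}, and hence so are the two projections of the homotopy pullback. The component of $(d_0,d_1)$ is a base change of $Z^{[0,1]}\to Z\times Z$, so it is a Serre fibration.

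It remains to lift isomorphisms. Let $f\in E(X)$, and let $u\colon f^0\to a$ and $v\colon f^1\to b$ be equivalences in $\cT_X$. Choose $g\colon a\to b$ in the class $[v][f][u]^{-1}$ of $\pi_0\cT_X$, so that $g\in E(X)$. In $Z(1_X;f;b)$, the point $[g\circ u,0]_0$ lies in the path component of $[v\circ f,0]_0=[v,0]_1$, and so it is joined to $[v,1]_1$ by a path $\gamma$. Then $(u,v,\gamma)\colon f\to g$ lifts $(u,v)$. It is an equivalence because $\pi_0(d_0)_X$ is a fully faithful functor and therefore reflects isomorphisms.
\end{proof}
\end{proposition}

\section{Homotopy theory of simplicial coloured \texorpdfstring{$\MM$}{M}-operads}\label{sec4}

We now verify the hypotheses of (F2). The generators are only needed through their universal properties.

\subsection{Generating sets}

\begin{proposition}\label{lfp}
The category $\soperc{\MM}$ is locally finitely presentable. Put $\cO(\mu)=\coprod_a\cO(\mu;a)$. Every functor $\soperc{\MM}\to\Set$ obtained by finite limits from the functors $\cO\mapsto A(X)$ and $\cO\mapsto\cO(\mu)_k$ is representable.
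\begin{proof}
A family $(\cO(\mu;a))_a$ amounts to a simplicial set $\cO(\mu)$ over the discrete simplicial set $\prod_{i=0}^nA(X_i)$. A simplicial operad is thus given by the sets $A(X)$ and $\cO(\mu)_k$ together with structure maps. The domain of each structure map is one of these sets or, for composition, a finite fibre product of them, and the axioms are equations between maps defined on such fibre products. So $\soperc{\MM}$ is equivalent to the category of models of a small finite limit sketch, and its limits and filtered colimits are computed on these sets. Both claims follow from (F1).
\end{proof}
\end{proposition}

\begin{notation}
For $m\geq1$, let $L_m$ be the one-dimensional simplicial set
\[
0\longrightarrow1\longleftarrow2\longrightarrow\cdots\longleftarrow2m.
\]
An \emph{$m$-path} from $y$ to $y'$ is a map out of $L_m$ sending $0$ to $y$ and $2m$ to $y'$. Two vertices in the same component of a simplicial set are joined by an $m$-path for all large $m$. An \emph{$m$-equivalence} from $a$ to $b$ in $\cO_X$ consists of vertices $f\colon a\to b$ and $g,h\colon b\to a$, an $m$-path $\lambda$ from $g\circ f$ to $1_a$, and an $m$-path $\lambda'$ from $f\circ h$ to $1_b$.

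By Proposition \ref{lfp}, there are simplicial operads $C_X$, $H_{X,m}$ and $C_\mu[K]$, for $K$ a finite simplicial set, whose morphisms to $\cO$ are respectively:
\begin{enumerate}
\item the colours $a\in A(X)$;
\item the pairs $a,b\in A(X)$ together with an $m$-equivalence from $a$ to $b$;
\item the profiles $a$ over $\mu$ together with a map $K\to\cO(\mu;a)$.
\end{enumerate}
Let $C_X\to H_{X,m}$ classify the source $a$, and let $\emptyset$ be the initial operad. We define the sets
\begin{align*}
I&=\{C_\mu[\partial\Delta^k]\to C_\mu[\Delta^k]\}_{\mu,\ k\geq0}\cup\{\emptyset\to C_X\}_X,\\
J&=\{C_\mu[\Lambda^k_l]\to C_\mu[\Delta^k]\}_{\mu,\ k\geq1,\ 0\leq l\leq k}\cup\{C_X\to H_{X,m}\}_{X,\ m\geq1}.
\end{align*}
\end{notation}

\begin{proposition}\label{Jinj}
The $J$-injectives are exactly the isofibrations.
\begin{proof}
Lifting against the first family in $J$ characterizes local fibrations. So let $F\colon\cO\to\cP$ be a local fibration, and fix $X$. We must show that $\pi_0F_X$ is an isofibration if and only if, for all $a$ and $m$, every $m$-equivalence with source $Fa$ lifts to an $m$-equivalence with source $a$. The latter condition is sufficient, because a vertex $f$ is an equivalence exactly when it extends to an $m$-equivalence for some $m$.

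Conversely, suppose that $\pi_0F_X$ is an isofibration, and let $(f,g,h,\lambda,\lambda')$ be an $m$-equivalence from $Fa$ to $b$. There is an equivalence $\tilde f\colon a\to\tilde b$ with $F\tilde b=b$ and $[F\tilde f]=[f]$. Since $F$ is a local fibration, we can move $\tilde f$ within its component to arrange that $F\tilde f=f$. Consider the square
\[
\begin{tikzcd}[column sep=large]
\cO_X(\tilde b,a)\arrow[r,"-\circ\tilde f"]\arrow[d,"F"']&\cO_X(a,a)\arrow[d,"F"]\\
\cP_X(b,Fa)\arrow[r,"-\circ f"']&\cP_X(Fa,Fa).
\end{tikzcd}
\]
Its vertical maps are Kan fibrations, and its horizontal maps are weak equivalences by Proposition \ref{whisker}. It therefore induces a weak equivalence $U\to V$ from the fibre over $g$ to the fibre over $g\circ f$.

Let $S\subseteq\cO_X(a,a)^{L_m}$ be the simplicial set of lifts of $\lambda$ that end at $1_a$. It is nonempty because $\{2m\}\to L_m$ is a trivial cofibration. Evaluation at $0$ is a Kan fibration $S\to V$ because $\{0\}\sqcup\{2m\}\to L_m$ is a monomorphism. The image of $S$ is thus a nonempty union of components of $V$, and so it contains $\tilde g\circ\tilde f$ for some vertex $\tilde g$ of $U$. This provides a lift of $(g,\lambda)$. The same argument, with postcomposition by $\tilde f$ and $f$, provides a lift of $(h,\lambda')$.
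\end{proof}
\end{proposition}

\begin{proposition}\label{Iinj}
The $I$-injectives are exactly the isofibrations that are weak equivalences.
\begin{proof}
A morphism $F$ is $I$-injective if and only if its components are trivial Kan fibrations and it is surjective on the colours over each $X$. In both classes, then, the components are trivial Kan fibrations, and in particular each functor $\pi_0F_X$ is fully faithful. A fully faithful functor is surjective on objects if and only if it is an essentially surjective isofibration.
\end{proof}
\end{proposition}

\subsection{Model structure on simplicial coloured \texorpdfstring{$\MM$}{M}-operads}

The next proposition is the only place where Section \ref{sec3} is used.

\begin{proposition}\label{acyclic}
If $j\colon\cO\to\cP$ has the left lifting property with respect to all isofibrations, then $j$ is a weak equivalence.
\begin{proof}
Put $R=\Sing|-|$. The unit $\eta_\cO\colon\cO\to R\cO$ is fully faithful and is the identity on colours. The terminal operad has one colour over each $X$ and one-point spaces of operations, so $R\cO\to*$ is an isofibration. Hence there is a morphism $r\colon\cP\to R\cO$ with $rj=\eta_\cO$. Put $q=Rj\circ r$. Since $qj=\eta_\cP j$, the outer square of
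\[
\begin{tikzcd}[column sep=huge]
\cO\arrow[r,"\delta\eta_{\cP}j"]\arrow[d,"j"']&{\Sing\Pi\lvert\cP\rvert}\arrow[d,"{(d_0,d_1)}"]\\
\cP\arrow[r,"{(\eta_{\cP},q)}"']\arrow[ru,dashed,"h"]&R\cP\times R\cP
\end{tikzcd}
\]
commutes, and a lift $h$ exists by Proposition \ref{pathfib}.

For every colour $b$ of $\cP$ over $X$, the colour $hb$ is an equivalence $b\to jrb$ in $|\cP|_X$. Thus $j$ is essentially surjective.

As $d_0$ and $d_0h=\eta_\cP$ are fully faithful, so is $h$, and therefore so is $q=d_1h$. For a profile $a$ of $\cO$ over $\mu$, consider the maps
\[
\cO(\mu;a)\overset{j}{\longrightarrow}\cP(\mu;ja)\overset{r}{\longrightarrow}R\cO(\mu;a)\overset{Rj}{\longrightarrow}R\cP(\mu;ja).
\]
The composites of two consecutive maps are components of $\eta_\cO$ and $q$, so they are weak equivalences. The middle map thus has a left and a right inverse in the homotopy category of $\sSet$, and it is a weak equivalence. Hence the first map is one as well, and $j$ is fully faithful.
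\end{proof}
\end{proposition}

\begin{theorem}\label{main}
For every $\FF$-multicategory $\MM$, there is a cofibrantly generated model structure on $\soperc{\MM}$ whose weak equivalences are the fully faithful and essentially surjective morphisms and whose fibrations are the isofibrations. The sets $I$ and $J$ generate its cofibrations and its trivial cofibrations.
\begin{proof}
We apply (F2). The category is locally presentable by Proposition \ref{lfp}, and the weak equivalences have the required closure properties by Proposition \ref{twothree}. Propositions \ref{Jinj} and \ref{Iinj} identify the $J$-injectives with the isofibrations and the $I$-injectives with the $J$-injective weak equivalences. The remaining hypothesis is Proposition \ref{acyclic}.
\end{proof}
\end{theorem}

\begin{example}
Let $(\sO,\sT)$ be an orbital pair, and take for $\MM$ the $\FF$-multicategory $\und{\Sigma_{(\sO,\sT)}}$ of \cite[Section 2.4]{Mar}. Theorem \ref{main} is then Marc's model structure on simplicial coloured $(\sO,\sT)$-operads. For $\sT=\sO$, these are the simplicial parametrized operads of \cite{NS}.
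\end{example}

\begin{example}
Take $\MM_0=*$. If $\MM_1$ is the groupoid $\coprod_{n\geq0}\operatorname{B}\Sigma_n$, with its usual composition, then Theorem \ref{main} is the model structure on simplicial coloured operads of \cite{CM,Rob}. If $\MM_1=*$, then it is Bergner's model structure on simplicial categories \cite{Ber}.
\end{example}

\end{document}
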